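\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Arboreal skeleta without ridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Weinstein domains can be built from a cotangent bundle by attaching handles along conormals of immersed spheres. The answer is purely homotopical, and the resulting skeleta have only normal crossing singularities. Every Weinstein ball and every Milnor fibre is encoded by a finite arrangement of embedded balls and points in $\R^n$. The same holds for every parallelizable Weinstein domain once subcritical handles are attached. The key step is a handle move which removes the cuspidal edges of a front while keeping the Legendrian smooth.
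\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

The arborealization program seeks to describe a Weinstein domain through the differential topology of a skeleton with standard singularities. Its basic difficulty appears as soon as one attaches a handle to $T^*N$ along a Legendrian sphere $\Lambda\subset S^*N$. The new skeleton is a disc glued to $N$ by the front projection $\pi:\Lambda\to N$, so it inherits the caustics of this front.

In favourable cases a Legendrian isotopy reduces the caustics to cuspidal edges \cite{AG18}. In general no isotopy removes the edges \cite{En98,FP98}. \'Alvarez-Gavela, Eliashberg and Nadler \cite{AGEN19} get rid of all tangencies by giving up smoothness, and introduce corners which they call ridges. The ridges are then resolved into arboreal singularities, whose list is indexed by rooted trees and grows exponentially with the dimension \cite{AGEN20,AGEN23}.

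This article shows that the rigidity of cuspidal edges disappears when one allows handle slides in addition to isotopies. If a necessary homotopical condition holds, then all the attaching spheres can be made smooth and free of caustics at the same time. The domain is then described by a classical object, an immersed hypersurface. For parallelizable and highly connected domains the hypersurface can be taken to be a union of embedded spheres in Euclidean space.

Throughout, $X$ is a connected Weinstein domain of dimension $2n\geq 4$ and $m=n-1$. We write $X\cong X'$ if $X$ and $X'$ are Weinstein homotopic after a diffeomorphism. A \emph{polarization} of $X$ is a field of Lagrangian planes. We call $X$ \emph{parallelizable} if $TX$ is trivial as a complex vector bundle.

\subsection{Diagrams and normal crossing skeleta}

Let $N$ be a compact connected $n$-manifold with nonempty boundary, and let $W(N)$ be its disc cotangent bundle, viewed as a Weinstein domain with skeleton $N$ (see Section \ref{sec:WN}). For a finite set $F\subset\Int N$ of \emph{punctures}, let $N_F$ be the complement of small open balls around the points of $F$.

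By a \emph{link} we mean a finite collection $\Lambda$ of disjoint Legendrian embeddings $\p\Delta_i\to S^*(\Int N_F)$, where each $\Delta_i$ is an $n$-disc. We denote by $W(N,F,\Lambda)$ the result of attaching Weinstein handles with cores $\Delta_i$ to $W(N_F)$ along $\Lambda$.

\begin{definition}
An \emph{immersion diagram} $\cD$ on $N$ consists of a set of punctures $F$ and finitely many co-oriented immersions $f_i:\p\Delta_i\to\Int N\setminus F$ in general position. We set $W(\cD)=W(N,F,\Lambda)$, where $\Lambda$ is the conormal lift of the $f_i$.

A \emph{Venn diagram} is an immersion diagram on a large ball in $\R^n$ in which each $\Delta_i$ is a smoothly embedded closed ball in $\R^n$ and $f_i$ is the inclusion of its boundary, with either co-orientation.
\end{definition}

For example, the Venn diagram with one ball and no punctures gives $T^*S^n$. In general the skeleton of $W(\cD)$ is $N_F\cup_{f_i}\bigsqcup_i\Delta_i$. At a point where $k$ sheets cross, it has the form
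\begin{equation}\label{eq:nc}
\R^n\cup\bigcup_{j=1}^k T^+_{\{q_j=0\}}\R^n\subset T^*\R^n,\qquad 0\leq k\leq n,
\end{equation}
where $T^+$ denotes the positive conormal. This is the arboreal singularity \cite{N17} of the tree in which every non-root vertex is adjacent to the root.

\begin{definition}
A skeleton has \emph{normal crossings} if it is locally symplectomorphic to one of the models \eqref{eq:nc} or to a Lagrangian half-space.
\end{definition}

Apart from the boundary, there is just one model in each codimension.

\subsection{Main results}

Recall that a map is $k$-connected if it is bijective on $\pi_j$ for $j<k$ and surjective on $\pi_k$.

\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $X\cong W(\cD)$ for some immersion diagram $\cD$.
\item[(ii)] There exist a polarization $\xi$ of $X$, a compact connected $n$-manifold $N$ with nonempty boundary, and an $(n-1)$-connected map $g:N\to X$ such that $g^*\xi\simeq TN$.
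\end{enumerate}
Moreover, the diagram can be drawn on any manifold $N$ as in {\rm(ii)}.
\end{theorem}

Condition (ii) involves only the homotopy type of $X$ and the complex bundle $TX$. So if one Weinstein structure in a formal class has an immersion diagram, then all of them do.

\begin{corollary}\label{cor:examples}
In each of the following cases $X$ has an immersion diagram, and hence can be deformed to have a normal crossing skeleton.
\begin{enumerate}
\item[(a)] $X$ is polarizable and $\dim X=4$.
\item[(b)] $X$ is polarizable and homotopy equivalent to a finite complex whose cells have dimension $\leq n/2$ or $n$.
\item[(c)] $X$ is formally homotopic to the cotangent bundle of a closed manifold.
\end{enumerate}
\end{corollary}

Our second result replaces immersed spheres by embedded ones.

\begin{theorem}\label{thm:venn}
If $X$ is parallelizable and $(n-2)$-connected, then $X\cong W(\cD)$ for a Venn diagram $\cD$ in $\R^n$.
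\end{theorem}

This covers all Weinstein structures on the ball, the Milnor fibres of all isolated hypersurface singularities, and all Weinstein $4$-manifolds with $c_1=0$. The connectivity hypothesis can always be achieved by subcritical surgery.

\begin{corollary}\label{cor:subcritical}
Every parallelizable Weinstein domain, for instance that of a smooth affine complete intersection, is given by a Venn diagram after the attachment of subcritical handles.
\end{corollary}

Subcritical handles change neither symplectic homology \cite{C02} nor the wrapped Fukaya category \cite{GPS24}. Venn diagrams therefore realize these invariants for all parallelizable Weinstein domains.

Finally, some homotopical hypothesis beyond a polarization is needed. This remains true for arbitrary normal crossing skeleta, whose sheets may be attached to each other, or to themselves, in any pattern.

\begin{theorem}\label{thm:obstruction}
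If $X$ is $2$-connected and has a normal crossing skeleton, then the Steenrod square $Sq^3:H^{n-3}(X;\Z/2)\to H^n(X;\Z/2)$ vanishes. For every $n\geq6$ there is a parallelizable Weinstein domain of dimension $2n$ which cannot be deformed to have a normal crossing skeleton.
\end{theorem}

\begin{remark}
We do not characterize the domains which have a normal crossing skeleton of this more general kind. Nor do we give moves relating two diagrams of the same domain.
\end{remark}

\subsection{Earlier work on the simplification of skeleta}

Starkston \cite{St18} constructed arboreal skeleta for all Weinstein $4$-manifolds. Eliashberg \cite{E18} treated polarized $(n-2)$-connected domains, using trees of depth at most two. \'Alvarez-Gavela and Darrow \cite{AGD22} showed that spheres with stably trivial Gauss map can be given fronts with only cuspidal edges, and applied this to skeleta. For general polarized domains, positive arboreal skeleta were constructed in \cite{AGEN20}, and obstructions in the absence of a polarization were found in \cite{AGLW25}. In these constructions a cuspidal edge or a ridge is resolved by a singularity whose tree has depth two or more. Under its hypothesis, Theorem \ref{thm:main} removes all such singularities.

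Surfaces with discs attached along co-oriented curves were studied as skeleta by Shende, Treumann and Williams \cite{STW16}, and they arise for complements of smoothed toric divisors \cite{A20}. Corollary \ref{cor:examples}(a) says that, if the surface may have boundary, this construction produces all polarizable Weinstein $4$-manifolds.

Our proof does not use ridgification. Its main inputs are the h-principle of \cite{AG18}, the description of handle slides by Ding and Geiges \cite{DG09} and by Casals and Murphy \cite{CM19}, and the deformation theory of \cite{CE12}. As an operation on Legendrians, the move of Section \ref{sec:opening} is an ambient surgery in the sense of \cite{DR16}. The point is that it can be realized by a Weinstein homotopy, and that a U-turn always supplies a surgery disc without caustics. Handle slides were used to simplify Weinstein presentations in a different way by Lazarev \cite{L20}.

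\subsection{Structure of the article}

Section \ref{sec:moves} collects three standard handle moves. In Section \ref{sec:opening} we combine them to remove a cuspidal edge. Section \ref{sec:formal} solves the homotopical part of the problem, and Section \ref{sec:immersed} completes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:venn} is proved in Section \ref{sec:embedded} and Theorem \ref{thm:obstruction} in Section \ref{sec:obstruction}.

\section{Handle moves on fronts}\label{sec:moves}

\subsection{The domain $W(N)$}\label{sec:WN}

Attach an external collar $\p N\times[0,1]$ to $N$, and extend its coordinate $t$ to an internal collar $-1\leq t\leq0$. Fix a metric which is a product on these collars, and write $\tau=p(\p_t)$. Choose functions $\chi(t)$ and $v(t)$ which vanish on $N$ and satisfy $\chi(1)=1$, $0\leq v'\leq\frac12$, and $\chi',v>0$ for $t>0$. We set
\[
H=|p|^2+\chi,\qquad W(N)=\{H\leq1\},\qquad \lambda=p\,dq-d(v\tau).
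\]
The Liouville field is $Z=p\,\p_p+v\,\p_t-v'\tau\,\p_\tau$. The derivative
\[
ZH=2|p|^2-2v'\tau^2+v\chi'
\]
is positive away from $N$, so the skeleton is $N$. The part of $\p W(N)$ over $\Int N$ is the cosphere bundle.

As usual in this subject, the structure is Morse--Bott with boundary \cite{St18}. Adding to $Z$ the cotangent lift of a small gradient field makes it Morse. Since $\p N\neq\varnothing$, the Morse structure can be taken to be subcritical.

\begin{lemma}\label{lem:push}
Every closed Legendrian submanifold of $\p W(N)$ is Legendrian isotopic to one contained in $S^*(\Int N)$.
\end{lemma}

\begin{proof}
By general position we may assume that it avoids the Legendrian $\{p=0,\,t=1\}$. Over the collars, the contact vector field on $\{H=1\}$ with Hamiltonian $\tau$ is
\[
Y=\p_t+\frac{v'\tau}{ZH}\,X_H-\frac{\chi'}{ZH}\,Z,
\]
where the Hamiltonian field $X_H$ satisfies $dt(X_H)=2\tau$. Hence $dt(Y)=2|p|^2/ZH$, which is positive away from $\{p=0,\,t=1\}$. Cut off the Hamiltonian in the region $t<-\frac12$ and flow by $-Y$ for a long time.
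\end{proof}

\subsection{Three moves}

\begin{lemma}\label{lem:cancel}
The following operations do not change $W(N,F,\Lambda)$ up to equivalence.
\begin{enumerate}
\item[(a)] \emph{Adding a pit.} Choose a point $y$ away from $F$ and from the front of $\Lambda$. Add $y$ to $F$, and add to $\Lambda$ the conormal of the boundary of a small ball around $y$, with either co-orientation.
\item[(b)] \emph{Cancellation.} Suppose that an embedded arc joins two punctures and meets the front exactly once, transversely, at an immersed point of a component $\Lambda_0$. Delete $\Lambda_0$, and merge the two holes into one by removing a thin neighborhood of the arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $M'$ is obtained from an $n$-manifold $M$ by attaching a smooth $k$-handle. Let $w$ be a vector field on $M'$ which vanishes on a slightly smaller copy of $M$. Elsewhere let it be gradient-like, pointing outward near the boundary, with a single zero at the center of the handle. Add a small multiple of the cotangent lift of $w$ to the Liouville field of $W(M')$. This Weinstein homotopy exhibits $W(M')$ as $W(M)$ with a Weinstein $k$-handle attached. The stable manifold of the new zero is that of $w$, in the zero section. Its unstable manifold is the union of the fibres over the unstable manifold of $w$. Nothing changes over the smaller copy of $M$.

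For (a), take $M=N_{F\cup\{y\}}$ and $M'=N_F$, so that $k=n$. The attaching sphere is the corresponding component of $\{p=0,\,t=1\}$. Consider the spheres on which $(t,\tau)$ is constant and the other components of $p$ vanish. As $(t,\tau)$ moves along the curve $\tau^2+\chi(t)=1$, they give a Legendrian isotopy from the attaching sphere to either conormal of a parallel sphere.

For (b), take $M'=N_F$, and let $M$ be the complement of a thin neighborhood of the arc. Then $k=n-1$, and the belt sphere is the part of $\p W(M')$ over the arc. The sphere $\Lambda_0$ meets it transversely in one point. This persists under the $C^1$-small Gray isotopy caused by the change of Liouville field. The other components lie over $M$, so their handles can be attached first. The $(n-1)$-handle and the handle of $\Lambda_0$ then cancel by \cite[Theorem 12.22]{CE12}.
\end{proof}

The third move is the Legendrian handle slide.

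\begin{lemma}[{\cite[Proposition 2.14]{CM19}; \cite{DG09} for $n=2$}]\label{lem:slide}
Suppose that in a coordinate box $D^m\times(-\eta,\eta)\subset\Int N_F$, with coordinates $(x,z)$, the front of $\Lambda$ consists of two nearby horizontal discs. Suppose that they have the same co-orientation and belong to different components $\Lambda_1$ and $\Lambda_2$. Remove the discs $\{|x|<r\}$ from $\Lambda_1$ and from a small Reeb push-off of $\Lambda_2$. Join the two boundary spheres by a rotationally symmetric cuspidal edge which points towards the axis $\{x=0\}$. Replacing $\Lambda_1$ by the resulting sphere does not change $W(N,F,\Lambda)$ up to equivalence.
\end{lemma}

The core of the new handle is the boundary connected sum of the two old cores. The positions of the push-off and of the edge relative to $\Lambda_2$ are prescribed in \cite{CM19}, and they will play no role. We use only that the new front has one new cuspidal edge and avoids the axis.

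We also need the first Reidemeister move, spun around an axis \cite[Section 2.4]{CM19}. Near a small sphere $S^{m-1}$ in an immersed part of the front, this arbitrarily small Legendrian isotopy creates two parallel cuspidal edges. We call the result a \emph{fish}.

\section{Opening a cuspidal edge}\label{sec:opening}

\subsection{The model}

Let $\Lambda_0$ be a component of a link $\Lambda$. Let $P\subset\Lambda_0$ be a smoothly embedded closed $m$-disc whose boundary $C$ consists of fold tangencies with the fibres of $\pi$. Denote the complementary disc by $Q$.

The cuspidal edge $\pi(C)$ has an immersed tubular neighborhood with coordinates $(x,u,z)\in C\times\R^2$ in which the front of a neighborhood of $C$ is $\{z^2=u^3\}$, co-oriented by $dz$. To see this, write each normal slice as
\[
u=s^2,\qquad z=a(x,s^2)+s^3h(x,s^2),\qquad h\neq0,
\]
and replace $z$ by $(z-a(x,u))/|h(x,u)|$.

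We call $P$ a \emph{cusp disc} if it is the upper branch along all of $C$, or the lower branch along all of $C$. For $m\geq2$ this is automatic, because $C$ is connected.

\begin{definition}
A \emph{continuation} of a cusp disc $P$ is a co-oriented immersion $b:P\to\Int N_F$ which agrees with $\pi$ on $C$, and which near $C$ parametrizes $\{z=0,\,u\leq0\}$ with the co-orientation $dz$.
\end{definition}

No constraint is imposed on how $b$ crosses the front of $\Lambda$. Since $2m<\dim S^*N$, after a small perturbation the conormal lift $B$ of $b$ is embedded and meets $\Lambda$ only along $C$. We always assume this.

We now prolong both branches of the cusp along $b$. Enlarge the source of $b$ to a disc $\wh P$ by adding the collar $\{z=0,\,0\leq u\leq\delta\}$. Extend the coordinate $z$ to an immersed tubular neighborhood of $\wh P$. Call a function $\kappa:\wh P\to\R$ \emph{admissible} if
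\begin{itemize}
\item $\kappa=u$ near $\p\wh P$, and $0$ is a regular value of $\kappa$;
\item $\kappa\leq\delta$ and $|d\kappa|\leq2$, for a fixed metric in which $|du|=1$.
\end{itemize}
The front $\{z^2=\kappa^3\}$ has a smooth embedded Legendrian lift, which lies within distance $O(\sqrt\delta)$ of $B$. For small $\delta$ we can therefore replace the part of $\Lambda_0$ over the collar by this lift. We obtain an embedded Legendrian $\Lambda_0(\kappa)$ which is disjoint from the other components. Three choices of $\kappa$ will be used.
\begin{itemize}
\item The function $\kappa_0$ equals $u$ on the collar and is negative on $\Int P$. Then $\Lambda_0(\kappa_0)=\Lambda_0$.
\item The function $\kappa_1$ is positive everywhere and equals a small constant on $P$. Then $\Lambda_0(\kappa_1)$ consists of two spheres $\Lambda_P$ and $\Lambda_Q$. They are obtained by capping $P$ and $Q$ with parallel copies of $B$, and they have no tangencies along $C$ or on the caps.
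\item The function $\kappa_2$ agrees with $\kappa_1$ outside a tiny disc in $\Int P$. In that disc it is radially increasing and negative at the center. Then $\Lambda_0(\kappa_2)$ consists of $\Lambda_P$ and $\Lambda_Q$ joined by a small cuspidal edge.
\end{itemize}
The functions $\kappa_2$ and $\kappa_0$ are connected through admissible functions, by letting the disc $\{\kappa\leq0\}$ grow until it equals $P$. Hence $\Lambda_0(\kappa_2)$ is Legendrian isotopic to $\Lambda_0$, by an isotopy supported near $B$.

The caps are identified with $P$ by means of $b$. In this way $\Lambda_Q$ is identified with $\Lambda_0$, and we give it the same core. The sphere $\Lambda_P$ is the double of $P$, and we give it the core $P\times[0,1]$ with rounded corners.

\subsection{Realization by handle moves}

Choose a simple point $y$ of $b(P)$ which is not on the front of $\Lambda$. Let $T$ be the conormal of a small round sphere centered at $y$. Inside this sphere choose two points $y_\pm$ on the $z$-axis through $y$, one on each side of $b(P)$. The Legendrians $T$ and $B$ are disjoint. We take $\delta$ so small that $T$ is disjoint from every $\Lambda_0(\kappa)$, and that both caps pass between $y_-$ and $y_+$.

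\begin{proposition}\label{prop:opening}
For every cusp disc $P$ and every continuation $b$,
\[
W(N,F,\Lambda)\;\cong\;W\big(N,\;F\cup\{y_-,y_+\},\;(\Lambda\setminus\Lambda_0)\cup\Lambda_P\cup\Lambda_Q\cup T\big).
\]
\end{proposition}

We say that the right hand side is obtained by \emph{opening $P$ along $b$}.

\begin{proof}
Start from the right hand side. The segment $I$ from $y_-$ to $y_+$ crosses the fronts of $\Lambda_P$ and $\Lambda_Q$ once each, and it meets no other front. Near $y$ these two fronts are horizontal discs with the same co-orientation. They are as close together as we like, since the constant value of $\kappa_1$ is at our disposal.

Slide $\Lambda_Q$ over $\Lambda_P$ by Lemma \ref{lem:slide}, in a box whose axis lies on $I$. Afterwards only $\Lambda_P$ meets $I$. By Lemma \ref{lem:cancel}(b) we can delete $\Lambda_P$ and merge the punctures $y_\pm$ into a single hole along $I$.

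With $\Lambda_P$ gone, we move its push-off back to the position which $\Lambda_P$ occupied. The slid sphere becomes $\Lambda_0(\kappa_2)$, with its small cuspidal edge encircling the hole. Next deform $\kappa_2$ to $\kappa_0$. This is an isotopy of the whole link, because $\Lambda_0(\kappa)$ stays disjoint from $T$ and from the other components, and its front avoids the holes. It ends at $\Lambda_0$. The core is now the original core of $\Lambda_0$ with $P\times[0,1]$ glued along $P$, so the original parametrization is recovered as well.

What remains is the link $\Lambda$ together with a hole surrounded by $T$, away from the front of $\Lambda$. This is a pit, and Lemma \ref{lem:cancel}(a) removes it.
\end{proof}

\subsection{U-turns}\label{sec:uturn}

Suppose that $\pi$ is an immersion on the interior of the cusp disc $P$. Then $P$ has two obvious continuations. Leave the edge in the direction $-\p_u$, turn through $180^\circ$ in the $(u,z)$-plane, either upwards or downwards, and return along a parallel copy of $\pi(P)$ on that side. We call them the \emph{U-turns}. For either one, the front of $\Lambda_P$ is the boundary of an immersion of its core $P\times[0,1]$.

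\begin{corollary}\label{cor:eliminate}
Suppose that all tangencies of $\Lambda$ are folds, and that they lie along finitely many disjoint spheres which bound discs in $\Lambda$. If $m=1$, suppose also that every component has Maslov class zero. Then $W(N,F,\Lambda)\cong W(\cD)$ for an immersion diagram $\cD$ on $N$.
\end{corollary}

\begin{proof}
Let $m\geq2$. Each fold sphere bounds a disc on both sides, because the components of $\Lambda$ are standard spheres. A minimal such disc $P$ has no tangency in its interior. Open it along a U-turn. The new components $\Lambda_P$ and $T$ have no tangencies, and $\Lambda_Q$ has the same fold spheres as $\Lambda_0$ except for $\p P$. Repeat until no fold is left.

If $m=1$, take for $P$ an arc between consecutive cusps on which the Maslov potential is maximal. This is a cusp disc. Opening it removes two cusps of opposite signs, so the Maslov class stays zero and the same induction applies.

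In the end all fronts are immersed, and a small perturbation puts them in general position.
\end{proof}

\section{Formal solution}\label{sec:formal}

\subsection{Choosing the base}

The zero section of $W(N_F)$ comes with a tautological isomorphism between $TN_F\otimes\C$ and the ambient tangent bundle. The following is a routine consequence of the flexibility of subcritical domains.

\begin{proposition}\label{prop:base}
Let $g:N\to X$ be $(n-1)$-connected, and let $\Phi:TN\otimes\C\to g^*TX$ be an isomorphism. Then there is an equivalence $X\cong W(N,F,\Lambda)$ under which the zero section $N_F$, with its tautological isomorphism, is homotopic to the restriction of $(g,\Phi)$.
\end{proposition}

\begin{proof}
Write $X$ as a subcritical domain $V$ with $n$-handles attached, and homotope $g$ into $V$. Creating a cancelling pair of handles of indices $n-1$ and $n$ replaces $V$, up to homotopy, by $V\vee S^{n-1}$. The new sphere is null-homotopic in $X$. We call this a stabilization.

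\emph{Step 1. After stabilizations, there is a simple homotopy equivalence $h:N_F\to V$ which is homotopic in $X$ to $g|_{N_F}$.}

Let $K$ be a spine of $N$ of dimension at most $n-1$. Stabilize once for each $(n-1)$-cell of $K$, and alter $g$ on that cell by adding the new sphere. This does not change the homotopy class of $g$ in $X$.

Suppose that $n\geq3$. The map $g:N\to V$ is bijective on $\pi_j$ for $j\leq n-2$. Consider the mapping cone of the induced map on cellular chains of universal covers. It is a finite free complex over $\Z[\pi_1X]$ in degrees $\leq n$, and it is acyclic in degrees $\leq n-2$. Thanks to the new spheres, its differential from degree $n$ is split injective. Its only homology module, $\pi_{n-1}(V,N)$, is therefore finitely generated and stably free. After further stabilizations this module has a basis for which the Whitehead torsion vanishes.

The basis lifts to $\pi_{n-1}V$, because $\pi_{n-2}N\to\pi_{n-2}V$ is injective. The lifts can be chosen to vanish in $\pi_{n-1}X$, because $\pi_{n-1}N\to\pi_{n-1}X$ is onto. Take one puncture for each basis element. Together with $g$, the lifts define the required map $h$ on $N_F\simeq N\vee\bigvee_F S^{n-1}$.

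Suppose that $n=2$, and take $K$ to be a bouquet of circles. After the alteration of $g$, these circles and the old generators of $\pi_1V$ form a free basis of $\pi_1V$. Since $\pi_1N\to\pi_1X$ is onto, we can multiply each old generator by a word in the circles so that it dies in $\pi_1X$. The new basis defines $h$.

\emph{Step 2. The pair $(h,\Phi)$ is realized by an equivalence $W(N_F)\cong V$.}

Let $n\geq3$. By the Smale--Hirsch theorem, $h$ is homotopic to an immersion $W(N_F)\to V$ whose differential is homotopic to $\Phi$ through real isomorphisms. By general position it can be taken to be an embedding, since the spine has dimension less than $n$. The complement of the image is an s-cobordism. We obtain a diffeomorphism $\psi:W(N_F)\to V$.

The homotopy from $\Phi$ to $d\psi$ gives a path of nondegenerate $2$-forms from $dp\wedge dq$ to $\psi^*\omega_V$. Both Weinstein structures are subcritical, hence flexible. By the uniqueness theorem for flexible structures \cite[Chapter 14]{CE12}, they are connected by a Weinstein homotopy whose symplectic forms are homotopic to this path with fixed endpoints.

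If $n=2$, both domains are balls with $1$-handles, and every isomorphism of their fundamental groups is realized by sliding $1$-handles. The homotopy classes of isomorphisms $TN_F\otimes\C\to h^*TV$ form a torsor over $H^1(N_F;\Z)$. A full rotation of the symplectic framing at one foot of a $1$-handle changes the class by the corresponding generator. So every class is realized.

Finally, carry the attaching spheres of the $n$-handles along the homotopy by Gray's theorem, and apply Lemma \ref{lem:push}.
\end{proof}

\subsection{The Gauss map}\label{sec:gauss}

Let $\nu=\ker d\pi$ be the vertical distribution of $S^*N$. Along a Legendrian sphere $\Lambda_0$ the contact distribution is $T\Lambda_0\otimes\C$. Thus $\gamma=i\nu$ is a section of a bundle with fibre $\cG_m=U(m)/O(m)$. At a point without tangency, $\gamma$ is transverse to $iT\Lambda_0$, and the set of such planes contracts to $T\Lambda_0$.

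We call $\Lambda_0$ \emph{formally regular} if $\gamma$ is homotopic to the section $T\Lambda_0$. Equivalently, its tangent planes can be rotated until they are transverse to $\nu$.

A polarization gives this condition only after stabilization. The next lemma describes the difference; compare \cite{AGD22}. For a unit vector $w\in\R^m$ put $L_{w,\theta}=w^\perp\oplus e^{i\theta}\R w$. Since $L_{w,0}=L_{w,\pi}=\R^m$, the map $(w,\theta)\mapsto L_{w,\theta}$ on $S^{m-1}\times[0,\pi]$ defines a class $\phi\in\pi_m\cG_m$.

\begin{lemma}\label{lem:kernel}
Let $m\geq2$. The kernel of $\pi_m\cG_m\to\pi_m\cG_{m+1}$ is the cyclic group generated by $\phi$. A generator of $\pi_1\cG_m=\Z$ acts on it by $-1$.
\end{lemma}

\begin{proof}
Let $e$ be the last basis vector of $\R^{m+1}$, and let $\Sigma\subset\cG_{m+1}$ be the set of planes which contain $ie$. It is a copy of $\cG_m$ of codimension $m+1$, and its normal space at $L$ is $L^*$. Symplectic reduction makes $\cG_{m+1}\setminus\Sigma$ a bundle over $\cG_m$ with contractible fibres. The stabilization $L\mapsto L\oplus\R e$ is a section of this bundle.

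By transversality, $\pi_{m+1}(\cG_{m+1},\cG_m)$ is generated over $\Z[\pi_1]$ by a disc $\mu$ normal to $\Sigma$. A generator of $\pi_1$ is represented by a loop in $\Sigma$ along which $L$ is non-orientable, so it sends $\mu$ to $-\mu$.

Now let $w$ range over the upper hemisphere of $S^m\subset\R^{m+1}$, and let $\theta\in[0,\pi]$. The planes $L_{w,\theta}$ form an $(m+1)$-disc in $\cG_{m+1}$ with boundary $\phi$. This disc meets $\Sigma$ only at $(w,\theta)=(e,\pi/2)$. The intersection is transverse: for $w=e+w'$ with $w'\in\R^m$ small, and $\theta=\pi/2+\eta$, we have $ie\equiv\eta e-iw'$ modulo $L_{w,\theta}$ to first order. Hence $\p\mu=\pm\phi$.
\end{proof}

We realize $\pm\phi$ by a handle slide. Let $x\in\Lambda_0$ be a point where the front is immersed and meets no other sheet. Add a pit next to $\pi(x)$. Choose its sphere to be convex, with a flat face close to the front of $\Lambda_0$, parallel to it and equally co-oriented. Slide $\Lambda_0$ over this sphere. We call the operation a \emph{pit slide at $x$}. It preserves the domain, adds a component without tangencies, and adds a small fold sphere around $x$ to the tangency locus of $\Lambda_0$.

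\begin{proposition}\label{prop:regular}
Suppose that the vertical polarization of $W(N_F)$ extends over $W(N,F,\Lambda)$. Then after an isotopy and finitely many pit slides, every component of the link is formally regular.
\end{proposition}

\begin{proof}
Along a component $\Lambda_0$, the tangent bundle of the domain is the sum of the contact distribution and a trivial complex line containing the Liouville field. The vertical polarization is $\nu\oplus\R$, and the tangent bundle of the core is $T\Lambda_0\oplus\R$. Both extend over the core, which is a disc. Hence $\gamma\oplus\R$ is homotopic to $T\Lambda_0\oplus\R$. If $m=1$ this suffices, since $\pi_1\cG_1\to\pi_1\cG_2$ is bijective.

Let $m\geq2$, and fix a point $x_0\in\Lambda_0$ without tangency. Trivialize $T\Lambda_0$ on $\Lambda_0\setminus x_0\simeq\R^m$. Then $\gamma$ defines a class $\alpha\in\pi_m\cG_m$, and $\Lambda_0$ is formally regular if $\alpha=0$. The homotopy above can be made to preserve the base point, by following it with a rotation of the summand $\R\subset\C$ through a multiple of $\pi$. By Lemma \ref{lem:kernel}, $\alpha$ is a multiple of $\phi$.

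A pit slide at $x$ changes $\gamma$ only on a small disc around $x$. The new section is transverse to $i\R^m$ except along a concentric sphere. There it crosses the Maslov cycle transversely, and the intersection line is $i$ times a line transverse to the sphere. Now the planes transverse to $i\R^m$ form a contractible set, and so do the planes which meet $i\R^m$ exactly in a given line. Consequently the new section is homotopic on the disc, relative to the boundary, to
\[
rw\mapsto L_{w,\pm\pi(1-r)},\qquad w\in S^{m-1},\quad 0\leq r\leq1.
\]
The sign depends only on the side of the co-oriented front on which we put the pit, and we fix this side. So $\alpha$ changes by a fixed generator $\pm\phi$, acted on by the element of $\pi_1\cG_m$ which $\gamma$ traces along a path from $x_0$ to $x$.

After creating a fish, we may assume that $\Lambda_0$ has a fold. For points $x$ on its two sides, these elements of $\pi_1\cG_m$ differ by a generator. By Lemma \ref{lem:kernel}, the corresponding pit slides change $\alpha$ by $\phi$ and by $-\phi$, in some order. We can therefore make $\alpha=0$.
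\end{proof}

\section{Immersed solution}\label{sec:immersed}

\subsection{Reduction to folds}

We use the h-principle of \'Alvarez-Gavela in the following form. Formal regularity with respect to an arbitrary Legendrian foliation is defined as above.

\begin{theorem}[{\cite[Theorem 1.11 and Section 6]{AG18}}]\label{thm:AG}
Let $L$ be a closed Legendrian submanifold, and let $\cF$ be a Legendrian foliation defined near $L$.
\begin{enumerate}
\item[(a)] If $L$ is formally regular, there is a contact isotopy, supported arbitrarily close to $L$, after which all tangencies of $L$ with $\cF$ are folds. They lie along finitely many disjoint spheres, each of which bounds a disc in $L$.
\item[(b)] Suppose that $\cF^s$, $s\in[0,1]$, is a path of Legendrian foliations with $\cF^0=\cF$ and $L\pitchfork\cF^1$. Then the isotopy in {\rm(a)} can be chosen as the member $s=0$ of a family of isotopies which is trivial for $s=1$ and has the following property. The resulting Legendrians $L^s$ satisfy $\dim(TL^s\cap T\cF^s)\leq1$, and the line field $TL^s\cap T\cF^s$ on the tangency locus in $L\times[0,1]$ is orientable.
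\end{enumerate}
\end{theorem}

Part (b) is what we need from the parametric version of the h-principle. The formal solution is trivial at $s=1$, and it extends to all $s$ by homotopy lifting. The tangencies in the resulting family are regularized wrinkles, double folds, and the standard transitions which create them. In these models the line field is a coordinate direction, which gives the orientation. Part (b) is used only in Section \ref{sec:embedded}.

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (ii), and let $\Phi$ be the complexification of an isomorphism $TN\simeq g^*\xi$. Proposition \ref{prop:base} gives $X\cong W(N,F,\Lambda)$. The vertical polarization of $W(N_F)$ is homotopic to the restriction of $\xi$, so it extends. By Proposition \ref{prop:regular} we may assume that $\Lambda$ is formally regular. In particular its Maslov class vanishes. Theorem \ref{thm:AG}(a) and Corollary \ref{cor:eliminate} now give an immersion diagram on $N$.

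Conversely, let $\cD$ be an immersion diagram. Its attaching spheres $\Lambda_i$ are transverse to $\nu$. So along $\Lambda_i$ the vertical polarization $\nu\oplus\R$ is homotopic to $T\Lambda_i\oplus\R$, the tangent bundle of the core. It therefore extends to a polarization $\xi$ of $W(\cD)$ with $\xi|_{N_F}\simeq TN_F$. The inclusion $N_F\to W(\cD)$ is $(n-1)$-connected, because only $n$-cells are attached.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Case (a) is a special case of (b). In case (b), the $(n-1)$-skeleton $K$ of the complex has dimension at most $n/2$. We thicken it cell by cell to an $n$-manifold whose tangent bundle is stably isomorphic to $\xi|_K$. The attaching map of a $j$-cell is represented by an embedded sphere in the boundary, since $2(j-1)<n-1$. Its normal bundle has rank $n-j\geq j$, so the stable framing prescribed by $\xi$ comes from a genuine framing. On a complex of dimension less than $n$, stably isomorphic bundles of rank $n$ are isomorphic. Thus (ii) holds.

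In case (c), take for $N$ the zero section with an open ball removed.
\end{proof}

\section{Embedded version}\label{sec:embedded}

In this section $N$ is a ball in $\R^n$. We enlarge it whenever necessary, which does not affect the domain.

\subsection{Realizing regular homotopies}

A regular homotopy of one sphere in a diagram usually changes the domain, because the Legendrian lifts cross and the front passes through punctures. The next lemma compensates for this with embedded spheres.

\begin{lemma}\label{lem:homotopy}
Let $f$ be a sphere of an immersion diagram $\cD$ in $\R^n$, and let $f'$ be regularly homotopic to $f$ in $\R^n$. Then $W(\cD)\cong W(\cD')$, where $\cD'$ is obtained from $\cD$ by replacing $f$ with an arbitrarily $C^1$-small perturbation of $f'$, and adding punctures and boundaries of embedded balls.
\end{lemma}

\begin{proof}
Using a partition of unity, write the regular homotopy as a finite sequence of steps $f\mapsto f+v$. Here each $v$ is $C^1$-small and supported in a small disc on which $f$ is an embedding. These properties survive a $C^1$-small perturbation of $f$. So it is enough to realize one step up to such a perturbation.

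Choose local coordinates $(x,z)\in\R^m\times\R$ in which the old sheet is $\{z=0\}$ and the new sheet is $\{z=h(x)\}$, with $h$ supported in $\{|x|<\frac12\}$. Create a thin fish along $\{|x|=1\}$. The sheet now consists of three $C^1$-small graphs:
\begin{itemize}
\item a disc $P_1$ over $\{|x|\leq1+\ve\}$;
\item an annulus $A$ over $\{1-\ve\leq|x|\leq1+\ve\}$;
\item an outer part over $\{|x|\geq1-\ve\}$.
\end{itemize}
Consecutive graphs are joined along cuspidal edges.

First open $P_1$ along a continuation $b_1$ which turns downwards and returns as a graph lying below both $\{z=0\}$ and $\{z=h\}$. The sphere which splits off has front $P_1\cup b_1$, and it bounds an embedded ball.

In the remaining sphere, $P_2=A\cup b_1$ is a cusp disc whose edge, over $\{|x|=1-\ve\}$, points inwards. Open it along a continuation $b_2$ which is a graph over $\{|x|\leq1-\ve\}$, $C^1$-close to that of $h$. The sphere which splits off has front $b_2\cup A\cup b_1$, and it also bounds an embedded ball.

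The remaining sphere consists of the outer part capped by $b_2$, so it is $C^1$-close to $f+v$. Up to vertical displacements, all the identifications of discs can be chosen rotationally symmetric. So the cores of the two new spheres are identified with the balls they bound, and the remaining sphere has the parametrization of $f+v$. The two spheres $T$ created by Proposition \ref{prop:opening} bound small balls.
\end{proof}

\subsection{Controlling the regular homotopy class}

\begin{proof}[Proof of Theorem \ref{thm:venn}]
Choose a map from a punctured $n$-ball to $X$ which is onto on $\pi_{n-1}$. It is $(n-1)$-connected. Apply Proposition \ref{prop:base}, with $\Phi$ given by a trivialization of $TX$. We obtain $X\cong W(D^n,F,\Lambda)$, and the standard trivialization of $T(T^*\R^n)$ extends over the handles. This property is preserved by isotopies and pit slides.

We will eliminate the tangencies as in Corollary \ref{cor:eliminate}. The spheres of the pits and the spheres $T$ bound embedded balls. Each sphere $\Lambda_P$ split off by a U-turn bounds an immersed ball, so it is regularly homotopic to the boundary of an embedded one. In view of Lemma \ref{lem:homotopy}, it suffices to arrange the following: the sphere which finally remains from each component $\Lambda_0$ of $\Lambda$ has a front regularly homotopic to the standard $S^m\subset\R^n$.

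Write $S^*\R^n=\R^n\times S^m$, and let $d$ be the degree of the projection of $\Lambda_0$ to the second factor.

\emph{The case $n=2$.} The vertical polarization is constant in the trivialization, so it extends, and $\Lambda_0$ has Maslov class zero. Suppose that its generic front has $2k$ cusps. A first Reidemeister move increases $k$ by one and preserves $d$. So we may assume that $k\geq|d-1|$ and $k\equiv d-1\pmod 2$. Opening an arc along a U-turn changes $d$ by $+1$ or $-1$, according to the side chosen. After $k$ suitable openings we have an immersed curve with $d=1$, and the Whitney--Graustein theorem applies.

\emph{The case $n\geq3$.} A pit slide forms a connected sum with a convex sphere, so it changes $d$ by $\pm1$. The sign is determined by comparing the orientation of $\Lambda_0$ with the co-orientation of the front, and this comparison is reversed across a cuspidal edge. After creating a fish, we can therefore achieve $d=1$ by pit slides.

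Formal Legendrian immersions $S^m\to S^*\R^n$ are classified by $d$ and by a class in $\pi_mU(m)\simeq\pi_mU(n)$. The latter compares the framing of $TS^m\oplus\R$ coming from the core with the standard trivialization of $T(T^*\R^n)$. It vanishes for $\Lambda_0$, because that trivialization extends over the Lagrangian core. It also vanishes for the outward conormal of the unit sphere, which has $d=1$. By Gromov's h-principle for Legendrian immersions \cite{EM02}, these two spheres are connected by a Legendrian regular homotopy.

Extend this homotopy to a family of contact immersions of a neighborhood of the zero section in $J^1S^m$. Pull back the foliation by the fibres of $\pi$, and apply Theorem \ref{thm:AG}(b). We obtain Legendrian immersions $\psi_s:S^m\to S^*\R^n$, $s\in[0,1]$, with the following properties.
\begin{itemize}
\item $\psi_0$ is isotopic to $\Lambda_0$ within a small neighborhood, and it satisfies the hypothesis of Corollary \ref{cor:eliminate}.
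\item $\psi_1$ is the conormal of the unit sphere.
\item The kernels of $d(\pi\circ\psi_s)$ have dimension at most one, and the kernel lines are continuously oriented.
\end{itemize}

Choose $1$-forms $\vartheta_s$ on $S^m$ which are positive on these lines, with $\vartheta_1=0$ and with $\vartheta_0$ supported near the folds. Let $\mathbf n_s$ be the unit vector which co-orients the front. It is orthogonal to the image of $d(\pi\circ\psi_s)$. Hence
\[
E_s=d(\pi\circ\psi_s)+\vartheta_s\otimes\mathbf n_s:\;TS^m\to\R^n
\]
is a homotopy of bundle monomorphisms. It ends at the differential of the standard embedding.

Now open a minimal cusp disc $P$ of $\psi_0$. Let $\zeta$ be a vector field transverse to $\p P$ and pointing into $P$, and use the coordinates $(x,u,z)$ along the edge. As we cross $\p P$, the vector $E_0(\zeta)$ turns from $-\p_u$ to $+\p_u$. It passes through $+\p_z$ if $\vartheta_0(\zeta)>0$ and through $-\p_z$ otherwise. This sign is constant, because $\p P$ is connected.

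The front of $\Lambda_Q$ makes the same half-turn, through $+\p_z$ for the upward U-turn and through $-\p_z$ for the downward one. Away from $\p P$ it is $C^1$-close to the old front. So for one of the two U-turns, the monomorphism associated with $\Lambda_Q$ and its remaining oriented folds is homotopic to $E_0$. We make this choice at every step.

When no fold is left, we have an immersion whose differential is homotopic to $E_0$, and hence to $E_1$. By the Smale--Hirsch theorem it is regularly homotopic to the standard embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:subcritical}]
For $n=2$ no handles are needed. Let $n\geq3$. For $j\leq n-2$ we have $\pi_j\p X\simeq\pi_jX$. Framed surgery on $\p X$ therefore kills $\pi_1X,\dots,\pi_{n-2}X$ in turn. It uses finitely many smooth handles of index at most $n-1$, over which the trivialization of $TX$ extends, and with it the almost complex structure. The Weinstein structure extends over these handles by \cite[Theorem 13.1]{CE12}. Now apply Theorem \ref{thm:venn}.

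A smooth affine complete intersection has stably trivial tangent bundle. Since it has the homotopy type of an $n$-complex, it is parallelizable.
\end{proof}

\section{An obstruction to normal crossings}\label{sec:obstruction}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Let $K$ be a normal crossing skeleton of $X$. In the model \eqref{eq:nc}, the zero section is the only smooth $n$-dimensional submanifold without boundary through the origin. So we can consistently cut the conormal half-spaces off it. The result is a compact $n$-manifold $M$, a union $S$ of components of $\p M$, and a co-oriented immersion $f:S\to\Int M$, such that $K$ is obtained from $M$ by gluing along $f$.

We use coefficients in $\Z/2$. Replacing the gluing by a cylinder gives an exact sequence
\[
H^{j-1}(S)\xrightarrow{\ \delta\ }H^j(K)\longrightarrow H^j(M),
\]
in which $\delta$ commutes with the Steenrod squares. Since $TM|_S\simeq TS\oplus\R\simeq f^*TM$, the bundle $TM$ is pulled back from $K$. As $K$ is $2$-connected, $w_1(M)=w_2(M)=0$.

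We claim that $Sq^2:H^{n-3}(M)\to H^{n-1}(M)$ vanishes. Every class in $H_{n-1}(M)$ is represented by a closed hypersurface $V\subset M$. If $a$ is the first Stiefel--Whitney class of its normal bundle, then $w_1(V)=a$ and $w_2(V)=a^2$. The Wu class $v_2(V)=w_2(V)+w_1(V)^2$ is thus zero. So every class in the image of $Sq^2$ evaluates to zero on $V$, which proves the claim.

Let $x\in H^{n-3}(K)$. By the claim, $Sq^2x=\delta y$ for some $y\in H^{n-2}(S)$. The closed $(n-1)$-manifold $S$ is orientable, so $Sq^1y=0$. Therefore
\[
Sq^3x=Sq^1Sq^2x=\delta\,Sq^1y=0.
\]

For the last assertion, consider the $(n-6)$-fold suspension of $\R P^6/\R P^2$. It is a $2$-connected complex of dimension $n$, and $Sq^3$ maps its class of degree $n-3$ to its class of degree $n$. Thicken it to a parallelizable $2n$-manifold with handles of index at most $n$. By Eliashberg's existence theorem \cite[Chapter 13]{CE12}, this manifold is a parallelizable Weinstein domain.
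\end{proof}

\end{document}
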